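\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\newcommand{\ko}{{\mathcal O}}
\newcommand{\ks}{{\mathcal S}}
\newcommand{\kx}{{\mathcal X}}
\newcommand{\kr}{{\mathcal R}}
\newcommand{\IC}{{\mathbb C}}
\newcommand{\gh}{{\mathfrak h}}
\newcommand{\gt}{{\mathfrak t}}
\newcommand{\gm}{{\mathfrak m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hred}{/\!\!/\!\!/}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}

\begin{document}

\title{Flat deformations and smoothings of symplectic quotient singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
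\subjclass{Primary 14B07; Secondary 14B05, 14E15, 16S80}

\begin{abstract}
We show that the flat deformations of every symplectic quotient singularity $V/G$ are unobstructed. If $V/G$ can be smoothed, then $G$ is generated by symplectic reflections. For Coxeter groups a smoothing exists exactly when a symplectic resolution does. The deformations are not required to carry a Poisson structure.
\end{abstract}

\maketitle

Consider a complex symplectic vector space $V$ of dimension $2n$, a finite subgroup $G\subset\Sp(V)$ and the quotient $X=V/G$. One may try to remove the singularities of $X$ by a crepant resolution or by a deformation. The first method seldom works. Verbitsky \cite{Ve} showed that it requires $G$ to be generated by symplectic reflections, that is, by elements $g$ with $\codim V^g=2$. Among the irreducible Coxeter groups, acting on two copies of the reflection representation, only types $A$ and $B$ have a projective symplectic resolution \cite{GK,Go}. Bellamy \cite{Be} treated all complex reflection groups, and Lehn and Sorger \cite{LS} constructed resolutions for the one exceptional group on his list.

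The obstructions in \cite{GK,Be} come from the second method, applied to Poisson deformations. Etingof and Ginzburg \cite{EG} attach such a deformation $X_c$ to every class function $c$ on the set of symplectic reflections.

\begin{theorem} {\em (Ginzburg--Kaledin \cite{GK}, Namikawa \cite{Na2})} ---
The variety $X$ has a projective symplectic resolution if and only if $X_c$ is smooth for general $c$.
\end{theorem}

Poisson deformations are only a small part of all flat deformations. As soon as $G$ contains a symplectic reflection, the singularities of $X$ are not isolated and the space of first order deformations has infinite dimension. For a \emph{projective} symplectic variety Namikawa \cite{Na1} proved that the flat deformations are unobstructed, and that a smoothing exists if and only if a projective symplectic resolution does. His proof uses compactness through Hodge theory. Here we study the same two questions for the singularity $X$ itself. By a smoothing we mean a flat germ $(\kx,0)\to(\IC,0)$ whose special fibre is $(X,0)$ and whose other fibres are smooth.

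\begin{theorem}\label{thm:unob} ---
For every finite group $G\subset\Sp(V)$ the flat deformations of $V/G$ are unobstructed: if $A'\to A$ is a surjection of local Artin algebras, each deformation over $A$ lifts to $A'$.
\end{theorem}

\begin{theorem}\label{thm:refl} ---
If $V/G$ has a smoothing, then $G$ is generated by symplectic reflections.
\end{theorem}

\begin{theorem}\label{thm:cox} ---
Let $G$ be a finite Coxeter group with reflection representation $V_0$. Then $(V_0\oplus V_0^*)/G$ has a smoothing if and only if all irreducible factors of $G$ are of type $A$ or $B$, that is, if and only if it has a projective symplectic resolution.
\end{theorem}

Thus the first question is settled for all groups. The second is not: we do not prove that a smoothing forces a resolution for arbitrary $G$. Some further cases are discussed at the end.

The idea behind Theorem \ref{thm:unob} is to let the parameter $c$ of Etingof and Ginzburg be a function on the fixed spaces of the reflections. We show that such deformations of the skew group algebra are unobstructed, and that their centres are dense among the deformations of $X$.

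\section{The skew group algebra}

Put $R=\IC[V]^G$ and $\Lambda=\IC[V]\rtimes G$. The letter $\Gamma$ will run through the conjugacy classes of those stabilisers in $G$ whose fixed space has codimension 2. Thus $\Gamma\subset\SL_2$. Let $N_\Gamma$ be its normaliser in $G$. Let $X^\circ\subset X$ be the image of the set of vectors whose stabiliser is trivial or of this kind. Its complement has codimension at least 4. Near a singular point, $X^\circ$ is isomorphic to $V^\Gamma\times\IC^2/\Gamma$. We write $u$ for local coordinates on $V^\Gamma$. Given representations $E_\Gamma$ of the groups $N_\Gamma$, put
$$\ks(E)=\bigoplus_\Gamma\big(\IC[V^\Gamma]\otimes E_\Gamma\big)^{N_\Gamma}.$$
The part of $V^\Gamma$ that does not map to $X^\circ$ has codimension at least 2. Hence the $R$-module $\ks(E)$ equals its module of sections over $X^\circ$.

Let $\gt=\gt_\Gamma$ be the Tjurina algebra of $\IC^2/\Gamma$. The sheaves $\ko_X$ and $\Theta_X$ are the invariants of $\ko_V$ and $\Theta_V$, so they are Cohen--Macaulay, and their cohomology on $X^\circ$ vanishes in degrees 1 and 2. As in Schlessinger's rigidity theorem \cite{Sc}, it follows that $X$ and $X^\circ$ have the same infinitesimal deformations, and that the first order deformations are the sections of the sheaf $T^1$ on $X^\circ$:
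\begin{equation}\label{eq:T1}
T:=T^1(R)=\ks(\gt).
\end{equation}

Let $\gh=\gh_\Gamma$ be the space of class functions on $\Gamma\setminus\{1\}$. By the McKay correspondence it is the Cartan algebra of a root system of type ADE, and $N_\Gamma$ acts on it by diagram automorphisms. For $c\in\gh$ put
$$H_c=\IC\langle a,b\rangle\rtimes\Gamma\Big/\Big([a,b]-\sum_{g\neq1}c(g)g\Big).$$
The centres of these algebras form the pull-back of the semiuniversal deformation of $\IC^2/\Gamma$ along the quotient map by the Weyl group,
$$P=(P_j):\gh\longrightarrow\gh/W\cong\gt,$$
see \cite{CH}. Here the $P_j$ are basic invariants, of degrees $d_j$. The largest degree is the Coxeter number $h$, and it belongs to $1\in\gt$.

The Hochschild cohomology of $\Lambda$ is given by
\begin{equation}\label{eq:HH}
\HH^i(\Lambda)=\Big(\bigoplus_{g\in G}H^0\big(V^g,{\textstyle\bigwedge^{i-\codim V^g}}\Theta_{V^g}\big)\Big)^G,
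\end{equation}
see \cite{GK}. For $i\leq3$ only the identity and the reflections contribute. So $\HH^1(\Lambda)$ is the module of derivations of $R$, and $\HH^2(\Lambda)$ is the sum of the invariant bivector fields and of $\ks(\gh)$. The essential point is that \emph{no non-zero element of $\HH^3(\Lambda)$ is supported outside $X^\circ$}.

A flat deformation $\Lambda_A$ of $\Lambda$ over a local Artin algebra $A$ will be called \emph{central} if its centre is a flat deformation of $R$. The completion of $\Lambda$ at a singular point of $X^\circ$ is a matrix algebra over $\IC[[u,a,b]]\rtimes\Gamma$. We suppress the matrices. Each $c\in\gh[[u]]\otimes\gm_A$ defines a central deformation $\widehat H_c$ of this completion, by the relation above and with $u$ central. Smooth points are included by allowing $\Gamma=1$.

\begin{lemma}\label{lem:central} ---
\begin{enumerate}
\item At a point of $X^\circ$, the completion of a central deformation is isomorphic to some $\widehat H_c$. Any such presentation over a quotient of $A$ lifts to $A$.
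\item Central deformations of $\Lambda$ lift along all surjections of Artin algebras. Those of first order are classified by $\ks(\gh)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A'\to A$ be a small extension with kernel $\IC\eta$, let $\Lambda_A$ be central, and let $\Lambda'$ be any flat lifting to $A'$. If $\tilde z\in\Lambda'$ lifts a central element of $\Lambda_A$, then $[\tilde z,-]=\eta D$ for a derivation $D$ of $\Lambda$. Its class in $\HH^1(\Lambda)$ depends only on the image of $\tilde z$ in $R$. This defines a skew biderivation of $R$, or equivalently an invariant bivector field $\beta$ on $V$. The lifting is central if and only if $\beta=0$.

When $\Lambda'$ is changed by a class in $\HH^2(\Lambda)$, the field $\beta$ changes by an $R$-linear function of that class. This function is bijective on the bivector summand of \eqref{eq:HH}, and it kills the torsion module $\ks(\gh)$. So if there is a flat lifting at all, there is a central one, and $\ks(\gh)$ acts transitively on the central liftings.

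The same holds for the completions, with $\gh[[u]]$ in place of $\ks(\gh)$. There the action is realised by adding a multiple of $\eta$ to $c$. This proves (1) by induction on the length of $A$. In particular all completions of $\Lambda_A$ at points of $X^\circ$ lift to $A'$. The obstruction to lifting $\Lambda_A$ is therefore an element of $\HH^3(\Lambda)$ that vanishes on $X^\circ$. Hence it is zero.
\end{proof}

\section{Unobstructedness}

The map $P$ has zero derivative at the origin, so Lemma \ref{lem:central} says nothing about first order deformations of $X$. We shall differentiate along a suitable arc of Poisson deformations instead. By \eqref{eq:T1} we may assume that $G$ contains reflections.

If $\Gamma$ is of type $A_{2l}$, put $k=h-1=2l$ and let $\gt'$ be the maximal ideal of $\gt$. In all other types put $k=h$ and $\gt'=\gt$. In either case $\gt'$ is spanned by the directions with $d_j\leq k$. Put $T'=\ks(\gt')\subset T$.

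There is a regular vector $c_\Gamma\in\gh$, fixed by all diagram automorphisms, such that $P_j(c_\Gamma)=0$ for $d_j<k$. In type $A_{2l}$ take the vector whose entries are $0$ and the $2l$-th roots of unity, arranged antisymmetrically. In the other types take the Perron--Frobenius eigenvector, with eigenvalue $e^{2\pi i/h}$, of a bipartite Coxeter element. The invariant of degree $k$ does not vanish at $c_\Gamma$.

Let $N\geq2$ be a common multiple of the numbers $k$. The vectors
$$c(\sigma)=\sigma^{N/k}c_\Gamma$$
together form a class function on the reflections of $G$. The corresponding symplectic reflection algebra $H$, with $t=0$, is a central deformation of $\Lambda$ over $\IC[[\sigma]]$ by \cite{EG}. Let $Z$ be its centre. By Losev's completion theorem \cite{Lo}, the completion of $H$ at a point of $X^\circ$ is isomorphic, as a deformation, to $\widehat H_{c(\sigma)}$.

Put $A=\IC[\sigma]/(\sigma^{N+1})$ and $M=T^1(Z_A/A)$. Along the singular locus of $X^\circ$ the ring $Z_A$ is the hypersurface $\varphi+\sigma^N\tau_\Gamma=0$. Here $\varphi$ is the equation of $\IC^2/\Gamma$, and $\tau_\Gamma$ is a homogeneous generator of the ideal $\gt'$. By \eqref{eq:T1} the deformation $Z$ is therefore trivial modulo $\sigma^N$. Computing the Tjurina algebra of this hypersurface with Euler's identity, we find for the completion of $M$
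\begin{equation}\label{eq:Mloc}
\widehat M=\big((\gt\otimes A)/\sigma^N\gt'\big)[[u]]
\end{equation}
as a module over $A[[u]]$. Compare this with the exact sequence
$$T\xrightarrow{\ \sigma^N\ }M\longrightarrow T\otimes\IC[\sigma]/(\sigma^N).$$
It follows that \emph{an element of $M$ which vanishes on $X^\circ$ lies in $\sigma^NT'$}.

Let $E\subset\HH^2_A(H_A)$ be the finitely generated $Z_A$-module of central deformations of $H_A$ over $A[\eps]/(\eps^2)$. Passing to centres gives a map $\Phi:E\to M$. It is $Z_A$-linear, since on both sides the module structure is given by push-out of square-zero extensions. By Lemma \ref{lem:central}(2), reduction modulo $\sigma$ is a surjection $E\to\ks(\gh)$.

By Lemma \ref{lem:central}(1), an element of $E$ is locally of the form $\widehat H_{c(\sigma)+\eps\xi}$, and its image under $\Phi$ is $dP_{c(\sigma)}(\xi)$. Now $dP$ is invertible at $c_\Gamma$, and $dP_j$ is homogeneous of degree $d_j-1$. With Nakayama's lemma we see that the completion of $I=\Phi(E)$ is the image in \eqref{eq:Mloc} of
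$$\bigoplus_j\sigma^{(d_j-1)N/k}\,\gt_j\otimes A[[u]],$$
where $\gt_j\subset\gt$ is the $j$-th coordinate line. In particular
\begin{equation}\label{eq:Iloc}
\widehat I\supset\sigma^{N-1}\gt'[[u]]+\sigma^N\gt[[u]].
\end{equation}

\begin{lemma}\label{lem:hartogs} ---
If the restriction of $m\in M$ to $X^\circ$ is a section of the sheaf defined by $I$, then $m\in I+\sigma^NT'$.
\end{lemma}

\begin{proof}
It suffices to show that every section of $I$ over $X^\circ$ comes from $I$. We prove this for $\sigma^iI$ by descending induction on $i$. The local description of $\Phi$ has coefficients independent of $u$. So over $X^\circ$ the surjection
$$\sigma^i\Phi:E\longrightarrow\sigma^iI/\sigma^{i+1}I$$
identifies with $E\to\ks(\gh)\to\ks(\gh/\gh_i)$ for certain $N_\Gamma$-stable subspaces $\gh_i\subset\gh$. Both arrows are surjective maps of modules, and every section of $\ks(\gh/\gh_i)$ over $X^\circ$ is global. Hence any section of $\sigma^iI$ over $X^\circ$ can be moved into $\sigma^{i+1}I$ by subtracting an element of $\sigma^iI$.
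\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unob}]
We use the Kuranishi map of the differential graded Lie algebra that governs the deformations of $R$, see \cite{Ma}. It is a formal sum $\kappa=\sum_{i\geq2}\kappa_i$ of homogeneous maps $T\to T^2(R)$, given by symmetric multilinear forms. Its construction does not require $T$ to have finite dimension. Each solution of $\kappa=0$ in $T\otimes\gm_B$ defines a deformation over the Artin algebra $B$. This assignment is smooth, and it is the identity on tangent spaces. We must show that $\kappa=0$.

Represent $Z$ by a solution $\gamma\in\sigma^NT[[\sigma]]$. Let $L\subset T[[\sigma]]$ be the set of all $e$ such that $\gamma+\eps e$ is a solution modulo $\eps^2$ which represents the centre of a central deformation of $H$. It is a $\IC[[\sigma]]$-submodule. By Lemma \ref{lem:central}(2) and smoothness, for each $e\in L$ there is a solution
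\begin{equation}\label{eq:arc}
\gamma+\eps e+\eps^2e_2+\ldots\in T[[\sigma,\eps]].
\end{equation}

Let $\tau'\in T'$ and $\tau\in T$. Since $2N-1\geq N+1$, both $\gamma+\eps\sigma^{N-1}\tau'$ and $\gamma+\eps\sigma^N\tau$ are solutions over $A[\eps]/(\eps^2)$. By \eqref{eq:Iloc}, Lemma \ref{lem:hartogs} applies to their classes in $M$. So after a correction by $\eps\sigma^NT'$ they represent centres of central deformations of $H_A$. Lift these deformations to all orders in $\sigma$, and then lift the solutions. We obtain $e',e\in L$ with
$$e'\in\sigma^{N-1}\tau'+\sigma^NT[[\sigma]],\qquad
e\in\sigma^N\tau+\sigma^NT'+\sigma^{N+1}T[[\sigma]].$$
The elements $\sigma e'$ and $e$ show that $\sigma^NT\subset L+\sigma^{N+1}T[[\sigma]]$. Hence the $\sigma$-adic closure of $L$ contains $\sigma^NT[[\sigma]]$.

Suppose that some derivative of $\kappa$ at $\gamma$ is non-zero, and let $D$ be the first one, say of order $i$. It is a symmetric $\IC[[\sigma]]$-multilinear map from $T[[\sigma]]$ to $T^2(R)[[\sigma]]$. Substitute \eqref{eq:arc} into $\kappa$ and take the coefficient of $\eps^i$. This gives $D(e,\ldots,e)=0$ for all $e\in L$. By polarisation and continuity $D$ vanishes on $\sigma^NT[[\sigma]]$. Since the target has no $\sigma$-torsion, $D=0$, a contradiction. So all derivatives of $\kappa$ vanish at $\gamma$. Setting $\sigma=0$ gives $\kappa=0$.
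\end{proof}

\section{Smoothings and symplectic reflections}

From now on we pass freely to completions at the origin.

\begin{proof}[Proof of Theorem \ref{thm:refl}]
Let $G_0\subset G$ be the normal subgroup generated by the reflections, and put $R'=\IC[[V]]^{G_0}$. Let $\kr$ be the complete local ring of a smoothing with parameter $s$.

The map $V/G_0\to X$ is \'etale over $X^\circ$, so it extends uniquely to the infinitesimal deformations of $X^\circ$. As $R'$ is Cohen--Macaulay, it has no $H^1$ over $X^\circ$. Taking global sections and passing to the limit therefore gives a flat deformation $\kr'$ of $R'$ with an action of $G/G_0$ and with invariant ring $\kr$. The branch locus of $\kr\subset\kr'$ has codimension at least 4, because this is so in the special fibre. Since $\kr[1/s]$ is regular, purity of the branch locus shows that $G/G_0$ acts freely on $\Spec\kr'[1/s]$.

Assume that $G/G_0$ contains an element $g$ of prime order $p$. Let $d$ be the dimension of its fixed locus in $V/G_0$. This is the maximum of $\dim V^\gamma$ over the elements $\gamma$ of the coset $g$. Let $\zeta$ be a primitive $p$-th root of unity. The $\zeta$-eigenspace of $g$ in $R'$ has the fixed locus as its zero set. So we can choose a system of parameters $f_1,\ldots,f_{2n}$ of $R'$ such that $f_1,\ldots,f_d$ are invariant and cut the fixed locus down to the origin, while the others lie in the $\zeta$-eigenspace. Lift them to eigenfunctions in $\kr'$. The quotient of $\kr'$ by these lifts is finite and free over $\IC[[s]]$, and $g$ acts freely on its generic fibre. Consequently
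\begin{equation}\label{eq:trace}
0=\tr\big(g\,|\,R'/(f)\big)=\frac1{|G_0|}\sum_{\gamma\in g}\tr\big(\gamma\,|\,\IC[[V]]/(f)\big).
\end{equation}

Now compute the trace of $\gamma$ on the derived tensor product of $\IC[[V]]/(f)$ and $\IC[[V^\gamma]]$, once with each of the two Koszul resolutions. As $f_{d+1},\ldots,f_{2n}$ vanish on $V^\gamma$, the result is
$$\tr\big(\gamma\,|\,\IC[[V]]/(f)\big)\cdot\det\big(1-\gamma\,|\,V/V^\gamma\big)
=(1-\zeta)^{2n-d}\,\chi\big(f_1,\ldots,f_d;\IC[[V^\gamma]]\big).$$
The Koszul Euler characteristic on the right is positive if $\dim V^\gamma=d$, and zero otherwise. The determinant is positive, since the eigenvalues of a symplectic matrix of finite order come in conjugate pairs. So the sum in \eqref{eq:trace} is a positive multiple of $(1-\zeta)^{2n-d}$, which is absurd.
\end{proof}

For reflection groups we need other obstructions. We first note that \emph{smoothability passes to stabilisers}. Indeed, a smoothing of $X$ also smooths the nearby germs $(V'/G_v)\times\IC^j$, where $V'$ is the symplectic complement of the fixed space of the stabiliser $G_v$. Lift the coordinates $u_i$ of $\IC^j$ to the total space. By Bertini's theorem the equations $u_i=\lambda_is$, with general constants $\lambda_i$, cut out a smoothing of $V'/G_v$.

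Call a deformation $K\to B=\Spec\IC[[b_1,\ldots,b_r]]$ of $(X,0)$ \emph{generating} if its Kodaira--Spencer classes generate $T$ as an $R$-module. The next lemma rests on the familiar idea of writing deformations as complete intersections in a fixed larger variety.

\begin{lemma}\label{lem:key} ---
Let $K\to B$ be generating. Suppose that there is an irreducible closed subset $\Sigma\subset K$, finite and dominant over $B$, along which the fibres are singular. Then $X$ has no smoothing.
\end{lemma}

\begin{proof}
Let $F(x,b)=0$ be the equations of $K$. For any power series $b_i(x,s)$ divisible by $s$, the equations $F(x,b(x,s))=0$ define a flat deformation of $X$, because the relations among the equations lift. Every formal one-parameter deformation $\kx$ is of this form. For if this has been achieved modulo $s^j$, then the discrepancy in the next order is an element $\sum g_i(x)\,\partial F/\partial b_i$ of the completion of $T$. It is removed by adding $s^jg_i$ to $b_i$ and changing coordinates.

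So $\kx$ is cut out of $\widetilde K=\Spec\ko_K[[s]]$ by a regular sequence of length $r$. The generic point of $\Sigma$ is a singular point of the generic fibre, so in characteristic zero $K$ itself is singular along $\Sigma$. The preimage of $\Sigma$ in $\widetilde K$ has dimension $r+1$, and so it meets $\kx$ at least in a curve. It meets the special fibre of $\kx$ only in the origin. Hence $\kx$ passes through a singular point of $\widetilde K$ with $s\neq0$. Being a complete intersection in $\widetilde K$, it is singular there.
\end{proof}

\begin{lemma}\label{lem:persist} ---
Suppose that $X$ has embedding dimension at most $e$ at all points other than the origin. Suppose that some $X_c$ has a point $y$ with the following property: for any field $F\supset\IC$, every deformation of the germ $(X_c,y)\otimes F$ over a power series ring $F[[b]]$ has a section along which the fibres have embedding dimension greater than $e$. Then $X$ has no smoothing.
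\end{lemma}

\begin{proof}
By Theorem \ref{thm:unob}, the family $X_{\sigma^2c}$ extends to a generating deformation $K$ over $\IC[[\sigma,b_1,\ldots,b_r]]$. Let $\Sigma\subset K$ be the closed set where the fibres have embedding dimension greater than $e$. It meets $X$ at most in the origin, so it is finite over the base. Scaling $y$ by $\sigma$ gives a curve in $K$, lying over $b=0$. The completion of $K$ at the generic point of this curve is a deformation of $(X_c,y)\otimes F$ over $F[[b]]$, where $F=\IC((\sigma))$. By hypothesis $\Sigma$ has dimension $r+1$. Lemma \ref{lem:key} applies to one of its components.
\end{proof}

\section{Coxeter groups}

In types $A$ and $B$ the general $X_c$ is smooth \cite{EG}. Every other irreducible Coxeter group has a parabolic subgroup of type $I_2(m)$ with $m\geq5$, or $D_4$, or $F_4$. To prove Theorem \ref{thm:cox} it remains to exclude these groups.

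\subsection*{The dihedral groups}
Write the points of $V$ as pairs $(p,q)$ of linear forms in two variables $x,y$. The group is generated by $(p,q)\mapsto(\zeta p,\zeta^{-1}q)$, where $\zeta^m=1$, and by the exchange of $p$ and $q$. The ring $R$ is generated by the coefficients of the binary forms
$$Q=pq\qquad\text{and}\qquad f=p^m+q^m,$$
see \cite{BB}, where the singularities of $X_c$ are studied. For odd $m$, \eqref{eq:T1} says that $T=\IC[p]$ is the ring of functions on the plane $p=q$. It is generated over $R$ by the elements of degree 0 and 1. For even $m$ there are two classes of reflections, $T$ consists of two copies of the even part of $\IC[p]$, and it is generated in degree 0. For odd $m$ a generating deformation must thus involve directions that are not Poisson. We construct one explicitly in both cases.

The parameters are $t\in\IC$, of degree 4, and $w$. For odd $m$, $w$ is a linear form of degree 3. For even $m$, it is a number of degree 4. Given a non-degenerate $Q$, choose a factorisation $Q=pq$ and put $r=\frac12\,q\wedge p$. For odd $m$ write $w=w_1p+w_2q$. Consider the forms
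\begin{equation}\label{eq:dihedral}
f=\alpha p^m+\beta q^m-f_0\qquad\text{with}\qquad\alpha\beta=\pi,
\end{equation}
where $f_0$ and $\pi$ are as follows:
$$\renewcommand{\arraystretch}{1.4}
\begin{array}{l|c|c}
&f_0&\pi\\\hline
m\text{ odd}&Q^{(m-1)/2}(w_1p-w_2q)/r&1-(t+w_1w_2)/r^2\\
m\text{ even}&2wQ^{m/2}/r^2&1-t/r^2+w^2/r^4
\end{array}$$
The set of these $(Q,f,t,w)$ does not depend on the factorisation. It is homogeneous and $\SL_2$-invariant. Let $K^\circ$ be its closure in the region $Q\neq0$.

The forms $Q=x^2-\delta y^2$ constitute a transversal slice to all non-zero $\SL_2$-orbits, so it is enough to describe $K^\circ$ over them. Here $p=x+ry$, $q=x-ry$ and $r^2=\delta$. For odd $m$ write $w=2w'x+2w''y$. For even $m$ put $w'=0$ and $w''=w$. Substitute
$$\alpha=g+\frac{w''}{\delta}+\frac vr,\qquad\beta=g+\frac{w''}{\delta}-\frac vr.$$
The poles in \eqref{eq:dihedral} cancel, and we get
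$$f=g\,(p^m+q^m)+v\,\frac{p^m-q^m}{r}+(\text{a form with coefficients in }\IC[\delta,w',w'']).$$
The first two forms are linearly independent for every $\delta$. The equation $\alpha\beta=\pi$ becomes
\begin{equation}\label{eq:slice}
v^2=\delta(g^2-1)+2gw''+w'^2+t.
\end{equation}
So $K^\circ$ is a flat deformation of $X\cap\{Q\neq0\}$. The locus $Q=0$ has codimension 2 in $X$, and all generators of $R$ lift to $K^\circ$. Hence in each infinitesimal order the global functions form a flat deformation of $R$. As all degrees are positive, this defines a flat algebraic family $K$ with special fibre $X$, which agrees with $K^\circ$ where $Q\neq0$. At the singular points $g=\pm1$, $\delta=v=0$ of the special fibre, the Kodaira--Spencer class is $t\pm2w''$. By homogeneity and equivariance, $K$ is generating.

We claim that the general fibre $Y$ of $K$ contains the point $Q=f=0$ and is singular there. Let $dQ$ be the standard volume form on the space of quadratic forms. The form
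$$\Omega=dQ\wedge\frac{d\alpha}{r\alpha}=dQ\wedge\frac{dg}{v}$$
is the Poincar\'e residue of \eqref{eq:slice}. So it generates the canonical sheaf of $Y$ where $Q\neq0$. The remaining locus has codimension at least 2, so it is a generator everywhere.

Put $Q=\eps Q_0$, where $Q_0=p_0q_0$ varies in a small general piece of an affine plane. Scale both $p_0$ and $q_0$ by $\sqrt\eps$. Then $\pi$ has a pole of order $\nu$ along $\eps=0$, where $\nu=3$ for odd $m$ and $\nu=4$ for even $m$. The form $f_0$ is divisible by $\eps^{(m-\nu)/2}$. With $\alpha=\alpha_0\eps^{-\nu/2}$ and $\alpha_0\neq0$, formula \eqref{eq:dihedral} defines a holomorphic map
$$\psi:(\eps,Q_0,\alpha_0)\longmapsto(Q,f)\in Y$$
in which $f$ is divisible by $\eps^{(m-\nu)/2}$. Since $m\geq5$, the map $\psi$ contracts the divisor $\eps=0$ to the point $Q=f=0$. If this were a smooth point of the fourfold $Y$, then $\psi^*\Omega$ would vanish to order at least 3 along $\eps=0$. But $dQ$ vanishes to order 2 and $r$ to order 1, so the order is 1. This proves the claim. Lemma \ref{lem:key} now applies to $\Sigma=\{Q=f=0\}$.

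\subsection*{The groups $D_4$ and $F_4$}
Here $X$ has dimension 8. All proper parabolic subgroups are products of types $A$ and $B$, of rank at most 3. Their invariants are generated by polarised power sums. Counting these shows that the embedding dimension of $X$ away from the origin is at most 17, the value for $B_3$.

Consider the two symplectic representations of $\SL_2$
$$U_1=\IC^2\otimes\IC^7,\qquad U_2=\Sym^3\IC^2\oplus(\IC^2\otimes\IC^5),$$
with moment map $\mu$, and their Hamiltonian reductions $Y_i=U_i\hred\SL_2$. The variety $Y_1$ is the closure of the minimal nilpotent orbit of $\mathfrak{so}_7$. In view of Lemma \ref{lem:persist}, the next two lemmas finish the proof of Theorem \ref{thm:cox}.

\begin{lemma} ---
Every deformation of $(Y_i,0)\otimes F$ over $F[[b]]$ has a section along which the fibres have embedding dimension at least $21$.
\end{lemma}

\begin{proof}
Let $C=\mu^{-1}(0)$, and let $C_0\subset C$ be the preimage of the vertex. It is swept out by a quadric in the seven-dimensional space of vectors of positive weight, so $\dim C_0\leq7$. The action on $C\setminus C_0$ is free. Indeed, a vector fixed by a non-trivial unipotent element is unstable. A vector of $C$ fixed by a non-trivial semisimple element is a binary cubic with zero Hessian, which is unstable as well. Hence $C$ is a complete intersection of dimension 11, and $H^j(C\setminus C_0,\ko)=0$ for $j=1,2$.

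By the vanishing for $j=2$, the principal bundle $C\setminus C_0$ extends to any infinitesimal deformation of the punctured germ. By the vanishing for $j=1$, its functions form an equivariant flat deformation of $C$. So the given deformation is obtained by replacing $\mu$ with another formal covariant $\tilde\mu$ with values in $\mathfrak{sl}_2$, and taking invariants. All such covariants have even degree, at least 2. Thus the origin is a section, and the relations among the invariants are the products $\langle\tilde\mu,\phi\rangle$ with covariants $\phi$. They start in degree 4.

For $U_1$ the 21 quadratic invariants therefore remain independent in the cotangent space. For $U_2$ there are 10 quadratic invariants, and 35 indecomposable quartic invariants that are linear in the cubic. There are $1+5+15=21$ quadratic covariants $\phi$. So the embedding dimension is at least $10+35-21=24$.
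\end{proof}

\begin{lemma} ---
For general $c$ the variety $X_c$ has a point of type $(Y_1,0)$ in the case $D_4$, and a point of type $(Y_2,0)$ in the case $F_4$.
\end{lemma}

\begin{proof}
Let $c\neq0$ be a parameter for $D_4$, and extend it by zero to $B_4$. Then $X_c(B_4)$ is the quotient of $X_c(D_4)$ by an involution. By \cite{EG,Mr} it is the quiver variety of the framed affine $A_1$ quiver with dimension vector $(1;4,4)$, at a parameter that vanishes at the last vertex only. Its representation types are
$$(1;4,4),\qquad(1;4,3)+(0;0,1),\qquad(1;4,2)+2\cdot(0;0,1).$$
By the local structure theorem \cite{CB,BS}, the second gives a leaf of transversal $A_1$-singularities. The third gives a single point, at which the Poisson germ is that of $\{a\in\mathfrak{sl}_4\mid a^2=0\}$. Since $X_c(D_4)$ is smooth in codimension 2, the double cover is branched along the $A_1$-leaf. Over the special point it is therefore the universal cover of this nilpotent orbit closure, which is $Y_1$ by \cite{BK}. So $X_c(D_4)$ has a unique singular point, and it has type $Y_1$. The covering involution is induced by a reflection of $\IC^7$.

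The group $D_4$ is normal in $F_4$ with quotient $S_3$, and the transpositions correspond to the three subgroups $B_4$. So $S_3$ acts faithfully on the formal Poisson germ $(Y_1,0)$. The automorphism group of this germ is a pro-unipotent extension of $\SO_7$, so we may assume that the action is linear. As transpositions act by reflections, $\IC^7$ is the sum of the reflection representation of $S_3$ and a trivial one. Hence, when the second parameter of $F_4$ is zero, $X_c(F_4)$ has a point of type
$$Y'=Y_1/S_3=\big(\IC^4/S_3\times(\IC^2\otimes\IC^5)\big)\hred\SL_2.$$

This cone has one leaf of codimension 2, of type $A_1$, and its regular locus has second Betti number zero. By \cite{Na2} its universal Poisson deformation is a graded family over a line. The second parameter of $F_4$ smooths the leaf, so it induces a non-constant map to this line. The same is true of the deformation of $Y'$ obtained by replacing $\IC^4/S_3$ with its Calogero--Moser space. So every singularity of the latter deformation occurs on $X_c(F_4)$ for general $c$.

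The Calogero--Moser space is an $\SL_2$-equivariant deformation of the Hilbert scheme of three points in $\IC^2$ with barycentre zero. There the square of the maximal ideal is a fixed point with tangent space $\Sym^3\IC^2$. This tangent space has no invariant vectors, so the fixed point persists in the deformation. By the equivariant Darboux theorem it gives a point of type $Y_2$ in the reduction.
\end{proof}

\subsection*{Other reflection groups}
The same results exclude a smoothing for every group that has one of the above Coxeter groups as a stabiliser, for instance for $G(m,m,n)$ with $m\geq5$ and $n\geq2$.

Lemma \ref{lem:persist} also disposes of $G(m,p,n)$ with $1<p<m$ and $n\geq2$. It is enough to take $n=2$. Choose $c$ general on the diagonal reflections and zero on the others. Then $X_c$ is the quotient of $S\times S$ by $\mu_p\rtimes S_2$, where $S$ is a smoothing of the $A_{m/p-1}$-singularity. The group $\mu_p$ has $m/p\geq2$ fixed points on $S$, and a pair of distinct ones gives an isolated quotient singularity $\IC^4/\mu_p$. This singularity is rigid \cite{Sc}, and so it is not a hypersurface. Away from the origin $X$ has only hypersurface singularities, so the lemma applies with $e=5$.

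In the infinite series of Shephard and Todd, a smoothing is thus equivalent to a projective symplectic resolution except possibly for $G(3,3,n)$ and $G(4,4,n)$ with $n\geq3$. These two families, and the remaining exceptional and quaternionic groups, are not decided here.

\begin{thebibliography}{99}

\bibitem{Be} G.~Bellamy, On singular Calogero--Moser spaces, Bull. London Math. Soc. 41 (2009).

\bibitem{BB} G.~Bellamy, C.~Bonnaf\'e, B.~Fu, D.~Juteau, P.~Levy, E.~Sommers, A new family of isolated symplectic singularities with trivial local fundamental group, Proc. London Math. Soc. 126 (2023).

\bibitem{BS} G.~Bellamy, T.~Schedler, Symplectic resolutions of quiver varieties, Selecta Math. 27 (2021).

\bibitem{BK} R.~Brylinski, B.~Kostant, Nilpotent orbits, normality, and Hamiltonian group actions, J. Amer. Math. Soc. 7 (1994).

\bibitem{CB} W.~Crawley-Boevey, Normality of Marsden--Weinstein reductions for representations of quivers, Math. Ann. 325 (2003).

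\bibitem{CH} W.~Crawley-Boevey, M.~Holland, Noncommutative deformations of Kleinian singularities, Duke Math. J. 92 (1998).

\bibitem{EG} P.~Etingof, V.~Ginzburg, Symplectic reflection algebras, Calogero--Moser space, and deformed Harish-Chandra homomorphism, Invent. Math. 147 (2002).

\bibitem{GK} V.~Ginzburg, D.~Kaledin, Poisson deformations of symplectic quotient singularities, Adv. Math. 186 (2004).

\bibitem{Go} I.~Gordon, Baby Verma modules for rational Cherednik algebras, Bull. London Math. Soc. 35 (2003).

\bibitem{LS} M.~Lehn, C.~Sorger, A symplectic resolution for the binary tetrahedral group, arXiv preprint (2008).

\bibitem{Lo} I.~Losev, Completions of symplectic reflection algebras, Selecta Math. 18 (2012).

\bibitem{Ma} M.~Manetti, Lie methods in deformation theory, Springer, 2022.

\bibitem{Mr} M.~Martino, Stratifications of Marsden--Weinstein reductions for representations of quivers and deformations of symplectic quotient singularities, Math. Z. 258 (2008).

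\bibitem{Na1} Y.~Namikawa, On deformations of $\mathbb Q$-factorial symplectic varieties, J. Reine Angew. Math. 599 (2006).

\bibitem{Na2} Y.~Namikawa, Poisson deformations of affine symplectic varieties, Duke Math. J. 156 (2011); part II, Kyoto J. Math. 50 (2010).

\bibitem{Sc} M.~Schlessinger, Rigidity of quotient singularities, Invent. Math. 14 (1971).

\bibitem{Ve} M.~Verbitsky, Holomorphic symplectic geometry and orbifold singularities, Asian J. Math. 4 (2000).

\end{thebibliography}

\end{document}
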